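\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\ri}{{\mathrm i}}
\newcommand{\p}{\partial}
\newcommand{\la}{\label}
\newcommand{\bs}{\mbox{\boldmath $\sigma$}}
\newcommand{\sn}{\bs\cdot{\bf n}}
\newcommand{\sx}{\bs\cdot{\bf x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\tr}{\mathop{\rm tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}

\begin{document}
\allowdisplaybreaks
\begin{titlepage}
\vskip 2cm
\begin{center}
{\Large\bf Rotationally invariant systems with spin\\[2mm]
and integrals of motion of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{abstract}
Rotationally invariant Schr\"odinger--Pauli Hamiltonians with a nonzero dipole
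interaction are studied with no bound on the order of their integrals of motion.
It is proved that exactly two such systems have an integral which does not commute
with the squared total angular momentum. One is the known system with Fock
symmetry. The other, $-\Delta+g^2r^4+4g\,\bs\cdot{\bf x}$, is new and has a
conserved tensor of rank three. Exactly one system has non-commuting scalar
integrals. In all remaining cases the algebra of integrals has at most one
generator besides the Hamiltonian and the angular momentum. This generator can
have any order, and all systems with integrals of order up to three are listed.
\end{abstract}
\end{titlepage}

\section{Introduction}

Hidden symmetries explain why some quantum systems have more degenerate spectra
than their geometry requires. The standard example is the Laplace--Runge--Lenz
vector of the hydrogen atom, which connects states with different angular momenta.
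The search for systems with such additional integrals of motion is reviewed in
\cite{MPW}. As a rule it proceeds order by order: one fixes the order of the
integral and solves the resulting overdetermined equations.

For particles with spin this has been done at low orders. Rotationally invariant
systems with spin-orbit coupling were classified for first order integrals in
\cite{WY} and for second order integrals in \cite{DWY,YTW}. Recent work on two
interacting spins concerns first order integrals, see \cite{TY} and the
references there.

The dipole (Pauli) coupling is the subject of a parallel line of work, which began
with the planar model of Pron'ko and Stroganov \cite{PS}. Nikitin found a
three-dimensional model with Fock symmetry \cite{N2} and extended it to other
dimensions and spins \cite{N3}. In \cite{N1} he classified all rotationally
invariant systems of spin $1/2$ with dipole coupling and integrals of order at
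most two. That paper is our starting point. We know of no classification of these
systems beyond the second order.

Here the bound on the order is removed. We find all systems in which some integral
fails to commute with some rotationally invariant integral. There are three of
them, and one is missing from the second order list. For every other system we
determine the structure of the algebra of integrals and reduce the existence of an
additional generator to a linear ordinary differential equation. We solve this
equation completely for integrals of order up to three and give solutions of every
higher order. The potentials are assumed only to be smooth on some interval.

The results are stated in section 4. Sections 5 and 6 contain the constructions,
and the proof of completeness is given in the Appendix.

\section{Schr\"odinger--Pauli Hamiltonians and their radial parts}

We consider the Hamiltonians
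\begin{gather}\la{H}
H=-\Delta+V(r)+W(r)\,\sn,\qquad r=|{\bf x}|,\quad {\bf n}={\bf x}/r,
\end{gather}
where $V$ and $W$ are real smooth functions on an open interval
$I\subset(0,\infty)$ and $W$ {\it is not identically zero}. Additive constants in
$V$ are ignored. An {\it integral of motion} is a differential operator of finite
order on the shell $r\in I$, with smooth $2\times2$ matrix coefficients, which
commutes with $H$. The components of ${\bf J}={\bf L}+\frac12\bs$ are integrals. An
integral is {\it scalar} if it commutes with $\bf J$, and {\it trivial} if it is a
polynomial in $H$ and $\bf J$.

The operator $K=\bs\cdot{\bf L}+1$ anticommutes with $\sn$ and satisfies
$K^2={\bf J}^2+\frac14$ and ${\bf L}^2=K^2-K$. Put $\mu=j+\frac12$ and
$n_+=n_1+\ri n_2$. The states with $J_3=j$ are
\begin{gather}\la{hw}
\psi=\frac{n_+^{\mu-1}}r\bigl(\chi_1(r)+\chi_2(r)\,\sn\bigr)\binom10 .
\end{gather}
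On the column $\chi=(\chi_1,\chi_2)$ the operators $K$, $\sn$ and $H$ act as
$\mu\sigma_3$, $\sigma_1$ and
\begin{gather}\la{rad}
\cH_\mu=-\p^2+\frac{\mu^2-\mu\sigma_3}{r^2}+V+W\sigma_1,\qquad \p=\frac{d}{dr}.
\end{gather}
From now on $\mu$ is a free parameter and $s=\mu^2$. The {\it order} of a radial
operator is its total degree in $\p$ and $\mu$.

The symbol of a scalar differential operator is a combination of $1$, $\sn$,
$\bs\cdot{\bf L}$ and $\bs\cdot{\bf n}\times{\bf L}$ whose coefficients are
polynomial in $p_r$ and ${\bf L}^2$. Hence such operators are generated by $K$,
$\sn$, $\p_r$ and functions of $r$. They correspond, with the same order, to the
radial operators which are polynomial in $\mu$ and satisfy
\begin{gather}\la{par}T(-\mu)=\sigma_1T(\mu)\sigma_1.\end{gather}

\section{Determining equations}

A nonzero operator $T=\sum t_i(r,\mu)\p^i$, with matrix coefficients smooth in $r$
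and polynomial in $\mu$, is called a {\it shift operator of step} $m$ if
\begin{gather}\la{T}\cH_{\mu+m}T=T\cH_\mu .\end{gather}
Operators of this kind are a familiar tool for constructing higher order integrals
\cite{KKM}. We shall use them also to exclude such integrals. Since (\ref{T}) is
real, we may take $T$ real. The coefficient of $\p^{i+1}$ in (\ref{T}) expresses
$t_i'$ through the $t_l$ with $l>i$. Thus {\it the coefficients of $T$ are obtained
from $V$, $W$ and powers of $r$ by finitely many sums, products, differentiations
and integrations}. We write $T^2$ for $T(\mu+m)T(\mu)$. It is either zero or a
shift operator of step $2m$.

\begin{lemma}\la{L1}
If some integral does not commute with ${\bf J}^2$, there is a shift operator of
positive integer step.
\end{lemma}
\begin{proof}
The principal symbol of an integral is a matrix of Killing tensors. So the
integrals of bounded order form a finite-dimensional space, which splits into
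irreducible tensors. One of these tensors changes $j$, and after taking adjoints we
may assume that it can raise $j$. Let $m$ be the largest increase. The tensor
component of weight $m$ then maps the states (\ref{hw}) to states of the same form
with $\mu+m$ in place of $\mu$. This map is nonzero by the Wigner--Eckart theorem.
Evaluating the image on the positive $x_1$ axis we get an operator $T$ which is
polynomial in $\mu$. It satisfies (\ref{T}) for all positive integers $\mu$, hence
identically.
\end{proof}

After right division by $\cH_\mu$, a shift operator acts on the four-dimensional
space of solutions of $\cH_\mu\chi=E\chi$ as $B\p+C$. Here $B$ and $C$ are
polynomials in $E$ and $\mu$, not both zero. For $m=0$ equation (\ref{T}) becomes
\begin{gather}\la{BC}
B''+2C'=[M,B],\qquad 2B'M+BM'+C''=[M,C],\qquad M=\cH_\mu+\p^2-E.
\end{gather}
Let $T^t$ be the formal transpose of $T$ at fixed $\mu$. We have
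$\cH_\mu^t=\cH_\mu$. By the Lagrange identity, $T^t$ acts on solutions as the
adjoint of $T$ with respect to the Wronskian form. Hence an operator of step zero
is {\it symmetric}, $T^t=T$, exactly when $B^t=-B$ and $C^t=C+B'$. By (\ref{BC})
such an operator is the sum of a polynomial in $E,\mu$ and an operator
\begin{gather}\la{A}
A=c\,\sigma_3+\frac\Gamma\mu\,\sigma_1-\ri\sigma_2\left(b\,\p-\frac12b'\right),
\end{gather}
whose coefficients satisfy
\begin{gather}\la{S}\begin{split}
&c'=Wb,\qquad \Gamma'=\frac{sb}{r^2},\\
&-\frac12b'''+2\left(V+\frac s{r^2}-E\right)b'+\left(V'-\frac{2s}{r^3}\right)b
=2Wc+\frac{2\Gamma}{r^2}.
\end{split}\end{gather}
This is a matrix analogue of the Gel'fand--Dikii equation \cite{GD}. On solutions,
$A$ is traceless and $A^2=q$, where
\begin{gather}\la{q}
q=c^2+\frac{\Gamma^2}s-\left(V+\frac s{r^2}-E\right)b^2+\frac12bb''-\frac14b'^2
\end{gather}
does not depend on $r$. Note that $b=0$ is possible in a nonzero solution only if
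$W$ is a multiple of $r^{-2}$. Since (\ref{S}) involves $\mu$ only through $s$, a
nonzero solution polynomial in $E,\mu$ yields one polynomial in $E,s$.

\begin{lemma}\la{L2}
Let $T$ be a real shift operator of step $m>0$, and write $T^tT=c_*+A$ with a
polynomial $c_*(E,\mu)$ and an operator (\ref{A}).

(a) If $T^2=0$, then $A\ne0$ and $q=c_*^2$.

(b) If $A=0$, then for each $\mu=m,2m,\dots$ the system (\ref{S}) has a nonzero
solution, polynomial in $E$, for which $q$ is a square in $\C[E]$.

In any case (\ref{S}) has a nonzero solution polynomial in $E$ for some $\mu\ne0$.
\end{lemma}
\begin{proof}
The operator $T^tT$ is symmetric, and it is nonzero because $T$ is real. If
$T^2=0$, it is not invertible on solutions, which gives (a). In case (b), divide $T$
by linear factors in $\mu$ so that it vanishes for no real $\mu$. Then
$P=T(\mu-m)\cdots T(m)T(0)$ satisfies $P^tP=d(E)$ with a nonzero polynomial $d$.
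Since $\sigma_1$ commutes with $\cH_0$, the symmetric traceless operator
$P\sigma_1P^t$ commutes with $\cH_\mu$. Its square is $d^2$.
\end{proof}

\section{Classification results}

The list obtained in \cite{N1} for integrals of order at most two is
\begin{gather}
H_1=-\Delta+V(r)+\frac\lambda{r^2}\,\sn,\la{H1}\\
H_2=-\Delta+f^2-\frac\alpha r+f'\,\sn,\la{H2}\\
H_3=-\Delta+\frac{\lambda^2}{r^2}-\frac\alpha r+\frac\lambda{r^2}\,\sn,\la{H3}\\
H_4=-\Delta+\frac\lambda r\,\sn,\la{H4}
\end{gather}
with arbitrary functions $V(r)$ and $f(r)$. (We have corrected a misprint in the
power of $r$ in the last term of $H_3$.) To these we add
\begin{gather}\la{H5}H_5=-\Delta+g^2r^4+4g\,\sx,\qquad g\ne0.\end{gather}

\begin{theorem}\la{Th1}
Let $H$ be a Hamiltonian (\ref{H}), and allow integrals of any order.

(i) There is an integral which does not commute with ${\bf J}^2$ if and only if
$H=H_4$ or $H=H_5$.

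(ii) There are two non-commuting scalar integrals if and only if $H=H_3$.
\end{theorem}

\begin{theorem}\la{Th2}
Every integral commuting with ${\bf J}^2$ is a sum of scalar integrals of no higher
order, multiplied by polynomials in $\bf J$.

Let $H\ne H_3$. Non-trivial scalar integrals exist if and only if (\ref{S}) has a
nonzero solution polynomial in $E,s$. In that case there is a scalar integral $Q$
such that all scalar integrals have the form
$P_1(H,{\bf J}^2)+P_2(H,{\bf J}^2)Q$ with polynomials $P_1,P_2$, and $Q^2$ is a
polynomial in $H$ and ${\bf J}^2$.
\end{theorem}

So, apart from $H_3$, $H_4$ and $H_5$, the algebra of all integrals is generated by
$\bf J$, $H$ and at most one further central element.

\begin{theorem}\la{Th3}
(i) A non-trivial integral of order at most three exists if and only if $H$ is one
of (\ref{H1})--(\ref{H4}), or
\begin{gather}\la{V3}
b^2V=\frac12bb''-\frac14b'^2+c_0^2+2\epsilon_0\gamma+\delta,\qquad
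c_0'=Wb,\quad\gamma'=\frac b{r^2},
\end{gather}
where $\epsilon_0,\delta$ are constants and the pair $b\not\equiv0$, $W$ is one of
the following:
\begin{gather}
b=\beta_0+\beta_1r^2,\qquad W=b'+\lambda r^{-2};\la{F1}\\
b=\beta_0+\beta_1|r^2+\kappa|^{-1/2},\qquad W=b'+\lambda r^{-2},\quad\kappa\neq0;\la{F2}\\
b=\beta_0+\beta_1r^{-1},\qquad W=(b'+\lambda)r^{-2}.\la{F3}
\end{gather}

(ii) The least order of a non-trivial scalar integral is $2d+2$ for
\begin{gather}\la{ev}H=-\Delta+\omega^2r^2+(2d+1)\,\omega\,\sn,\qquad d=0,1,\dots,
\end{gather}
and $2d+1$ for
\begin{gather}\la{od}H=-\Delta+g^2r^4+4d\,g\,\sx,\qquad d=1,2,\dots\end{gather}
\end{theorem}

The ``only if'' parts of Theorem \ref{Th1} follow from Lemma \ref{L1} and the next
statement, because the commutator of two symmetric operators is antisymmetric.

\begin{prop}
An antisymmetric shift operator of step zero exists only for $H_3$. A shift
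operator of positive integer step exists only for $H_4$ and $H_5$.
\end{prop}

The Proposition is proved in the Appendix, which uses nothing from sections 5
and 6.1--6.2 except the first paragraph of section 5.1.

\section{Algebraic properties of integrals of motion}

\subsection{Integrals commuting with ${\bf J}^2$}

Polarization of $A^2=q$ shows that two operators (\ref{A}) have a scalar
anticommutator. A nonzero real one has $q\ne0$, since $A^2=A^tA$. So two such real
operators commute only if they are proportional over $\C(E,\mu)$. If there are no
antisymmetric operators of step zero, all operators of step zero are symmetric and
commute. Then all operators (\ref{A}) are proportional.

By (\ref{par}), the operator $\mu A$ comes from a scalar integral exactly when
$b,c,\Gamma$ are polynomials in $E,s$. This integral is
\begin{gather}\la{Q}
Q=cK+\Gamma\,\sn-K\,\sn\left(b\Bigl(\p_r+\frac1r\Bigr)-\frac12b'\right),
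\end{gather}
where $E$ and $s$ are replaced by $H$ and $K^2$, written on the right. Its square
is $sq$, and its order is
\begin{gather}\la{ord}\max(2\deg b+2,\ 2\deg c+1,\ 2\deg\Gamma),\end{gather}
the degrees being taken in $E,s$. For $H\ne H_3$ the Proposition shows that all
solutions are proportional. A solution without a common polynomial factor
generates the others, which proves the second part of Theorem \ref{Th2}.

For $H_1$ and $H_2$ the solutions $(b,c,\Gamma)$ are $(0,1,-\lambda)$ and
$(1,f,\alpha/2-s/r)$. The Hamiltonian $H_3$ has both, with $f=-\lambda/r$. They are
not proportional, so the integrals do not commute. This gives the ``if'' part of
Theorem \ref{Th1}(ii).

Now take an irreducible tensor of integrals, of rank $R$ and order $N$, which
commutes with ${\bf J}^2$. By the Wigner--Eckart theorem it equals
${\bf J}^{(R)}Z$, where ${\bf J}^{(R)}$ is the traceless symmetric power of $\bf J$
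and $Z$ commutes with $\bf J$. On the states (\ref{hw}) the weight zero component of
${\bf J}^{(R)}$ is a constant multiple of $\prod_{i=1}^R(2\mu-i)$. So the radial
part of $Z$ is rational in $\mu$, has order at most $N-R$, and can have poles only at
$\mu>0$. Contracting the tensor with ${\bf J}^{(R)}$, we see that $Z$ times a
polynomial in $s$ is a scalar differential operator. Hence $Z$ obeys (\ref{par}) and
has no poles. It is therefore a scalar integral, and Theorem \ref{Th2} is proved.

\subsection{The conserved tensor of $H_5$}

The Hamiltonian $H_4$ has a Laplace--Runge--Lenz vector \cite{N2}. Its principal
symbol ${\bf p}\times{\bf L}$ is not parallel to $\bf L$, so it does not commute
with ${\bf J}^2$. To finish the ``if'' part of Theorem \ref{Th1} we construct such
an integral for $H_5$.

Put $x_+=x_1+\ri x_2$, $\p_+=\p_1+\ri\p_2$, $s_+=\frac12(\sigma_1+\ri\sigma_2)$ and
\begin{gather*}
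H_0=-\Delta+g^2r^4,\qquad D_\pm=\pm\p_++g\,x_+\,\sx,\qquad X=D_+s_+D_-.
\end{gather*}
Direct calculation gives
\begin{gather*}
H_5D_+-D_+H_0=2g(\sx\,\p_+-x_+\bs\cdot\nabla-2s_+),\\
D_-H_5-H_0D_-=2g(x_+\bs\cdot\nabla-\sx\,\p_+-2s_+).
\end{gather*}
Multiply the first relation by $s_+$ on the right and the second by $s_+$ on the
left. Both right hand sides become $2gL_+s_+=2gJ_+s_+$, where
$L_+=x_3\p_+-x_+\p_3$. Since $J_+$ commutes with $D_\pm$ and $s_+$,
\begin{gather}\la{HX}[H_5,X]=2g\,(s_+D_--D_+s_+)\,J_+.\end{gather}
The operator in brackets is a component of a tensor of rank two, so the right hand
side changes $j$ by at most two. Define
\begin{gather*}
\Pi_0Y=[K^2,Y],\qquad
\Pi_lY=[K^2,[K^2,Y]]-2l^2(K^2Y+YK^2)+l^4Y,\quad l=1,2.
\end{gather*}
These maps multiply the block $\mu\to\mu'$ of $Y$ by $\mu'^2-\mu^2$ and by
$((\mu'-\mu)^2-l^2)((\mu'+\mu)^2-l^2)$ respectively. Their product kills the right
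hand side of (\ref{HX}). Hence
\begin{gather}\la{Q5}Q_5=\Pi_0\Pi_1\Pi_2X\end{gather}
commutes with $H_5$. The operator $X$ maps (\ref{hw}) to a state with $\mu'=\mu+3$
whose first component is $-\chi_2''+\dots$. So $Q_5$ is nonzero and changes $j$ by
three. It is the highest component of a conserved tensor of rank three and of
order at most seven.

\section{Exact solutions}

\subsection{Determining equations for the third order}

The Hamiltonian $H_5$ is the case $b=2gr^2$, $c_0=2g^2r^4$,
$\lambda=\epsilon_0=\delta=0$ of (\ref{V3}), (\ref{F1}). By Theorems \ref{Th1} and
\ref{Th2}, it remains for Theorem \ref{Th3}(i) to find the solutions of (\ref{S})
for which (\ref{ord}) is at most three. They have the form
\begin{gather*}
b=b(r),\qquad c=\kappa_1E+\kappa_2s+c_0(r),\qquad
\Gamma=\epsilon E+s\gamma(r)+\epsilon_0,
\end{gather*}
with $c_0'=Wb$ and $\gamma'=b/r^2$. The case $b=0$ gives $H_1$. Otherwise the
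coefficients of $E$ and $s$ in (\ref{S}) give
\begin{gather}\la{k12}
-b'=\kappa_1W+\frac\epsilon{r^2},\qquad
\left(\frac b{r^2}+\frac\gamma r\right)'=\kappa_2W,
\end{gather}
and the remaining terms, multiplied by $b$, integrate to (\ref{V3}).

If $\kappa_1=\kappa_2=0$, then (\ref{k12}) forces $b$ to be constant, and we obtain
$H_2$. Otherwise we eliminate $W$ and integrate once:
\begin{gather*}
(\kappa_1+\kappa_2r^2)\gamma'+\frac{\kappa_1\gamma}r
=\frac{\kappa_2\epsilon}r+{\rm const}.
\end{gather*}
Solving this linear equation and rescaling $b=r^2\gamma'$ gives (\ref{F1}) for
$\kappa_2=0$, (\ref{F2}) for $\kappa_1\kappa_2\ne0$, and (\ref{F3}) for
$\kappa_1=0$. Conversely, these families satisfy (\ref{k12}) with
$(\kappa_1,\kappa_2)=(-1,0)$, $(-1,-1/\kappa)$ and $(0,3/2)$ respectively, for
suitable $\epsilon$ and a suitable additive constant in $\gamma$.

\subsection{Solutions of every order}

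For $b=r^n$ and $\Gamma=sr^{n-1}/(n-1)$, the terms of (\ref{S}) which contain
neither $V$, $W$ nor $E$, collected on the left, give $D_nr^{n-3}$, where
\begin{gather}\la{Dn}D_n=\frac{n(n-2)}{2(n-1)}\bigl(4s-(n-1)^2\bigr).\end{gather}
For (\ref{ev}) take $b=\sum_{i=0}^db_ir^{2i}$ and no constant terms in $c,\Gamma$.
Then (\ref{S}) reduces to
\begin{gather*}
2\omega^2\frac{(2i+1)^2-(2d+1)^2}{2i+1}\,b_i-4(i+1)Eb_{i+1}+D_{2i+4}b_{i+2}=0,
\qquad 0\le i\le d.
\end{gather*}
With $b_d=1$ this has a polynomial solution of degree $d$.

For (\ref{od}) take $b=\sum_{i=0}^{2d-1}b_ir^{2i}$ and let $c$ have the constant
term $c_0$. We get
\begin{gather*}
4g^2\frac{(i+1)^2-4d^2}{i+1}\,b_i-4(i+2)Eb_{i+2}+D_{2i+6}b_{i+3}=0,\qquad
8dg\,c_0=-4Eb_1+D_4b_2.
\end{gather*}
With $b_{2d-1}=1$ this has a polynomial solution with $\deg b=d-1$ and $\deg c=d$.
Neither solution has a common factor, so Theorem \ref{Th3}(ii) follows from
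Theorem \ref{Th2} and (\ref{ord}).

\subsection{Degenerate levels of $H_5$}

Let $-\phi''+(l(l+1)r^{-2}+g^2r^4)\phi=E\phi$. Substitution shows that the columns
\begin{gather}\la{iso}
\left(\phi'-\frac{l+1}r\phi,\ gr^2\phi\right)\quad\text{and}\quad
\left(gr^2\phi,\ \phi'+\frac lr\phi\right)
\end{gather}
solve $\cH_\mu\chi=E\chi$ for $H_5$, with $\mu=l+2$ and $\mu=l-1$ respectively. For
a bound state $\phi$ with $l\ge2$ both are regular at the origin and decay at
infinity. So every level of the scalar quartic oscillator with $l\geq2$ occurs in
the spectrum of $H_5$ with both $j=l+\frac32$ and $j=l-\frac32$.

These radial relations have a known origin. They are those of planar Wess--Zumino
quantum mechanics with a cubic superpotential \cite{JLL}, where a matrix
Hamiltonian is the supersymmetric partner of two scalar ones; see also \cite{Io}.
What is new is the three-dimensional system with its integral (\ref{Q5}), and the
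fact that there are no further examples.

\section{Discussion}

Theorem \ref{Th1} can be read as a Bertrand theorem for a spin $1/2$ particle with
dipole coupling. Two potentials survive, as in the classical theorem, but one of
them is quartic. The example $H_5$ also shows that at higher orders tensors of rank
three cannot be ruled out by counting their components, an argument used in
\cite{N1}.

Our description is complete in all orders for the systems with non-central scalar
integrals. For the systems with one additional central integral, it is explicit
only up to order three. In higher orders we have the criterion (\ref{S}) and the
examples (\ref{ev}), (\ref{od}), but no full list of potentials. We have also not
considered spin-orbit terms, higher spins, or symmetries which involve reflections.

\appendix
\section{Solution of the determining equations}
\renewcommand{\theequation}{A\arabic{equation}}\setcounter{equation}{0}

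Here we prove the Proposition. Throughout, $T$ is a real shift operator of order
$N$, and {\it either $m>0$, or $m=0$ and $T^t=-T$}. In symbols of radial operators
we replace $\p$ by $\ri p$ and $\mu$ by $\ell$. We denote by $f$ an antiderivative
of $W$ and put $\rho=r^2$.

The three highest symbols of $T$ make the potentials algebraic, with one exception.
We then exclude singular points other than $0$ and $\infty$ and bound the growth at
these two points. Two small families remain and are treated directly.

\subsection{The three highest symbols}

Let $\cV$ be the span of the polynomials in $\rho$ and the functions
$(\rho-\rho_0)^{1/2-l}$, where $\rho_0\in\C$ and $l=1,2,\dots$

\begin{lemma}\la{L3}
Either $m=1$, $W$ is an odd polynomial and $T^tT$ is not a polynomial in
$\cH_\mu,\mu$ (the exceptional case), or
\begin{gather}\la{cl}
rW\in\cV,\qquad V-\kappa f^2\in\cV,
\end{gather}
where the constant $\kappa$ is zero unless $f\in\cV$. If $T^2=0$ then $f\in\cV$. If
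$m=0$ then $f\in\cV$ and we can take $\kappa=1$.
\end{lemma}

\begin{proof}
Let $r,\varphi$ be polar coordinates in a plane. Substitute $\mu=-\ri\p_\varphi$
and conjugate by $r^{-1/2}e^{-\ri\varphi\sigma_3/2}$. Then $\cH_\mu$ becomes the
planar Hamiltonian $-\Delta+U$ with
\begin{gather*}U=V+w(x_1\sigma_1+x_2\sigma_2),\qquad w=W/r,\end{gather*}
and $e^{\ri m\varphi}T$ becomes an integral of it. Let $q_0,q_1,q_2$ be the
components of degrees $N,N-1,N-2$ of its Weyl symbol, taken at the momentum $(1,0)$
and the point $(t,h)$, so that $\rho=t^2+h^2$. The commutation relation and
rotational covariance give
\begin{gather}
\p_tq_0=0,\qquad 2\p_tq_1=-\ri[U,q_0],\la{w1}\\
2\p_tq_2=-\ri[U,q_1]+\frac N2\{\p_tU,q_0\}
+\frac12\Bigl\{\p_hU,\ \ri mq_0-\frac\ri2[\sigma_3,q_0]-t\p_hq_0\Bigr\},\la{w2}
\end{gather}
where braces denote anticommutators. Thus $q_0=\tau(h)$ is a nonzero matrix
polynomial. At $(p,\ell)=(t/r,-h)$ the principal symbol of $T$ is
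\begin{gather}\la{TN}
T_N=\zeta^{-m}\begin{pmatrix}\tau_{11}&\zeta\tau_{12}\\
\zeta^{-1}\tau_{21}&\tau_{22}\end{pmatrix},\qquad\zeta=\frac{t+\ri h}r.
\end{gather}
The reflection $p\to-p$ sends $\zeta$ to $-1/\zeta$. So for $m=0$ antisymmetry means
that $\tau$ is a multiple of $\sigma_1$. Also, $T^2=0$ implies $\tau^2=0$.

The entries of the $q_i$ lie in the ring $\mathcal R$ of expressions $g_0+tg_1$,
where $g_0,g_1$ are finite sums of smooth functions of $\rho$ times rational
functions of $h$. The kernel of $\p_t$ in $\mathcal R$ is $\C(h)$. Write $g\equiv0$
if $g\in\p_t{\mathcal R}$. We claim that for a function $g(\rho)$
\begin{gather}\la{ex}g_\rho\equiv0\quad\Longrightarrow\quad g\in\cV.\end{gather}
Indeed, by parity in $t$ and $h$ we have
$g_\rho=\p_t(tG)=G+2(\rho-h^2)G_\rho$ with $G$ rational in $h^2$. Expand $G$ in
partial fractions. The coefficients of the polynomial part $\sum G_ih^{2i}$ satisfy
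$2G_{i-1}'=G_i+2\rho G_i'$ for $i\geq1$. So they are polynomials, by descending
induction. The coefficients of a polar part $\sum G_i(h^2-\rho_0)^{-i}$ satisfy
$G_i+2(\rho-\rho_0)G_i'=2G_{i+1}'$. So they are combinations of
$(\rho-\rho_0)^{1/2-l}$ with $l\ge1$. This polar part contributes $-2G_1'$ to
$g_\rho$, and (\ref{ex}) follows.

Since $tw=\p_tf$, equation (\ref{w1}) gives $w[\sigma_2,\tau]\equiv0$. Integration
by parts gives $\p_hU\equiv2hV_\rho+2(\rho w)_\rho\sigma_2$ and
$t\p_hU\equiv-hw\sigma_1$. So (\ref{w2}) yields
\begin{gather}\la{w3}
-\ri[U,q_1]+\Bigl\{hV_\rho+(\rho w)_\rho\sigma_2,\
\ri m\tau-\frac\ri2[\sigma_3,\tau]\Bigr\}+\frac12hw\{\sigma_1,\tau'\}\equiv0.
\end{gather}

{\it Suppose that $w\not\equiv0$ in $\mathcal R$.} Then
$\tau=\tau_0+\tau_2\sigma_2$, and hence $m>0$. Homogeneity of the symbol under
reversal of the momentum gives $\sigma_3\tau(-h)\sigma_3=(-1)^{N+m}\tau(h)$. So
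$\tau_0$ and $\tau_2$ have opposite parities, both eigenvalues $\tau_0\pm\tau_2$ are
nonzero, and $T^2\ne0$. By (\ref{w1}), $q_1+\frac\ri2f[\sigma_1,\tau]$ does not
depend on $t$. Hence $[U,q_1]\equiv hw[\sigma_2,q_1]$. In the eigenbasis of
$\sigma_2$ the diagonal entries of (\ref{w3}) now read
\begin{gather*}m(\tau_0\pm\tau_2)\bigl(hV_\rho\pm(\rho w)_\rho\bigr)\equiv0.
\end{gather*}
By (\ref{ex}), $V$ and $rW=\rho w$ belong to $\cV$.

{\it Suppose that $w=\p_tG$ with $G\in\mathcal R$.} Since $w=2f_\rho$, we have
$f\in\cV$, and so $rW=2\rho f_\rho\in\cV$. Moreover
$2(\rho w)_\rho\equiv\p_h(hw)\equiv0$. Put $\Phi=f\sigma_1+hG\sigma_2$. Then
$U=V+\p_t\Phi$, and $q_1+\frac\ri2[\Phi,\tau]$ does not depend on $t$. Therefore
\begin{gather*}
-\ri[U,q_1]\equiv-\frac14[[\p_t\Phi,\Phi],\tau]\equiv\ri h(f^2)_\rho[\sigma_3,\tau],
\end{gather*}
and (\ref{w3}) becomes $2mV_\rho\tau+(f^2-V)_\rho[\sigma_3,\tau]\equiv0$. Thus a
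nonzero diagonal entry of $\tau$, a nonzero $\tau_{21}$ and a nonzero $\tau_{12}$
imply respectively
\begin{gather*}mV\in\cV,\qquad(m+1)V-f^2\in\cV,\qquad(m-1)V+f^2\in\cV.\end{gather*}
This proves (\ref{cl}) unless $m=1$ and $\tau_{12}$ is the only nonzero entry. In
that case $f$ and $f^2$ both lie in $\cV$. Elements of $\cV$ have no integer
negative powers of $\rho-\rho_0$ in their expansions. So $f$ has no singular term
and is a polynomial in $\rho$. Finally, by (\ref{TN}) the principal symbol of $T^tT$
has rank one.
\end{proof}

\subsection{Singular points away from the origin}

We shall repeatedly assign weights to the variables and pass to the {\it leading
part} of a solution, that is, to its terms of highest weight. If these contain a
logarithm, we keep the coefficient of its highest power. The leading part satisfies
the leading part of the equation. We also use the following elementary fact. A
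polynomial in $p$ which is conserved by the flow of $p^2+u(r)$, with $u$
non-constant, is a polynomial in the energy. In particular it is even in $p$.

\begin{lemma}\la{L4}
Outside the exceptional case, $V$ and $W$ are Laurent polynomials in $r$.
\end{lemma}

\begin{proof}
Otherwise, by (\ref{cl}), the potential continues analytically to a singular point
$r_0\ne0$, where
\begin{gather*}V+W\sigma_1=Cy^{-a}+\dots,\qquad y=r-r_0,\quad C\ne0.\end{gather*}
Integer poles can come only from $f^2$. So either $a>2$, or
$a\in\{\frac12,\frac32\}$ and all integer poles have order less than $a$. The
coefficients of $T$ continue to series in $y^{1/2}$ and $\log y$. The symbol
(\ref{TN}) is holomorphic and nonzero at $r_0$. Call its value there $\Theta(p)$,
suppressing $\ell$. We show that one of the following holds:

($\alpha$) $\tr\Theta$, $\tr\sigma_1\Theta$ and $\det\Theta$ are even in $p$;

($\beta$) $\Theta$ commutes with $\sigma_1$, and one of its eigenvalues is even in $p$.

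{\it Let $a<2$.} Give $y$ the weight $-1$, and $\p,\mu$ the weight $1$. The leading
part $T^0$ commutes with $\p^2$, so it has constant coefficients. Its weight is then
its order, which is at most $N$. Since $\Theta$ has weight $N$, the symbol of $T^0$
is $\Theta$. Next consider the terms of $T$ with half-integer powers of $y$. Their
leading part cannot commute with $\p^2$. So their weight is at most $N+a-2$, and
their component $T^1$ of this weight satisfies
$[-\p^2,T^1]+[Cy^{-a},T^0]=0$. Write $T^1e^{\ri py}=u(y,p)e^{\ri py}$ and
$\xi=-\ri\p_y$. Then
\begin{gather*}(\xi^2+2p\xi)u=\bigl(\Theta(p+\xi)C-C\Theta(p)\bigr)y^{-a}.
\end{gather*}
Both sides are polynomial in $p$, so we may substitute the operator $-\xi/2$ for
$p$. The left side vanishes. The derivatives of $y^{-a}$ are linearly independent,
and we obtain $\Theta(p)C=C\Theta(-p)$. As $C$ commutes with $\sigma_1$, this gives
($\alpha$) if $C$ is invertible and ($\beta$) if it has rank one.

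{\it Let $a>2$.} Give $p$ and $\ell$ the weight $a/2$. Each Poisson bracket lowers
the weight by $a/2-1>0$, so the leading symbol $T^0$ obeys a classical equation. The
terms coming from $(\mu^2-\mu\sigma_3)/r^2$ have lower weight and drop out.

If $W=O(y^{-1-a/2})$, then $C$ is scalar, and the derivative of $T^0$ along the flow
of $p^2+Cy^{-a}$ is a multiple of $[\sigma_1,T^0]$. So $\tr T^0$, $\tr\sigma_1T^0$
and $\det T^0$ are conserved, hence even in $p$. For more singular $W$ the
commutator with $W\sigma_1$ dominates and $[\sigma_1,T^0]=0$. The eigenvalues of
$T^0$ are then conserved by the flows of $p^2+C_\pm y^{-a}$, where $C_\pm$ are the
eigenvalues of $C$. At least one of these is nonzero.

In both cases the part of $T^0$ of highest degree in $p,\ell$ does not depend on
$y$. By the comparison of weights used above, it equals $\Theta$. This gives
($\alpha$) or ($\beta$).

It remains to compare with (\ref{TN}). At $r=r_0$ the variable $h$ is a rational
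function of $\zeta$, and $\C(h)$ is the field of invariants of $\zeta\to-1/\zeta$.
In case ($\beta$) we have $\tau_{11}=\tau_{22}$ and $\zeta^2\tau_{12}=\tau_{21}$. So
$\tau$ is scalar and $\zeta^{-m}$ is invariant. This forces $m=0$, contradicting
$\tau\propto\sigma_1$.

In case ($\alpha$) put $[n]=\zeta^n-(-\zeta)^{-n}$. For $n\ne0$ this function has
$2|n|$ simple zeros. The evenness of $\tr\sigma_1\Theta$ means that
\begin{gather*}\tau_{12}[1-m]+\tau_{21}[-1-m]=0.\end{gather*}
For $m=0$ and $\tau_{12}=\tau_{21}\ne0$ this is false. For $m>0$ the other two
conditions give $\tr\tau=\det\tau=0$, so $\tau_{12}\tau_{21}=-\tau_{11}^2$. If
$m\ge2$, it follows that $[1-m][-1-m]$ is a square, although it has a simple zero.
If $m=1$, then $\tau_{21}=\tau_{11}=\tau_{22}=0$, which is the exceptional case.
\end{proof}

From (\ref{cl}) we conclude that, outside the exceptional case,
\begin{gather}\la{Lp}
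rW\ \text{ and }\ V-\kappa f^2\ \text{ are combinations of }\
1,r^2,r^4,\dots\ \text{ and }\ r^{-1},r^{-3},\dots
\end{gather}
If $f\in\cV$, then $W$ has no term $r^{-1}$.

\subsection{Classical limits at zero and infinity}

On the curve $p^2=E-Cr^a$, where now $C\neq0$ is a number, put
$\theta_j=r^{j-1}dr/p$. Then
\begin{gather*}2\,d(r^ip)=2iE\,\theta_i-C(2i+a)\,\theta_{i+a}.\end{gather*}
Call a form exact if it is the differential of a finite combination of the $r^i$
and $r^ip$. By looking at the extreme terms in each class of $i$ modulo $a$, we see
that $\theta_j$ can be exact only if $j/a\in\{1,2,\dots\}$ or
$j/a\in\{-\frac12,-\frac32,\dots\}$. Hence
\begin{gather}\la{ind}\begin{split}
&\theta_j,\ \theta_{j'}\ \text{ are independent modulo exact forms whenever}\\
&j/a\ \text{ and }\ j'/a\ \text{ lie in }\ (-\tfrac12,1)\
\text{ and do not differ by an integer.}
\end{split}\end{gather}

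Let $\cU_0$ be the ring of formal Puiseux series in $1/r$ with $\log r$ adjoined.
Suppose that $V+W\sigma_1=Cr^a+\dots$, either at infinity with $a>0$ or at the origin
with $a<-2$. We call such a point a {\it singular end}. The coupling there is {\it
strong}, {\it critical} or {\it weak} according as $W$ is larger than, comparable
to, or smaller than $r^{a/2-1}$. In the critical case the leading terms are
\begin{gather}\la{crit}V_0=g^2r^{2k},\qquad W_0=k\nu g\,r^{k-1},\qquad a=2k.
\end{gather}
Here $g$ and $\nu\ne0$ may be complex. By (\ref{Lp}), $k\ge2$ is even at infinity,
and $k\le-3$ at the origin.

\begin{lemma}\la{L5}
Let $V$ and $W$ satisfy (\ref{Lp}).

(a) If $m=0$, there is no singular end.

(b) If $m>0$ and the origin is a singular end, then the coupling there is weak and
$m=1$.

(c) If $m>0$ and infinity is a singular end with critical coupling, then $k=2$,
$\nu=\pm2$ and $m=3$. This holds also if $W$ is an odd polynomial and $V\in\cU_0$.
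\end{lemma}

\begin{proof}
Give $r,p,\ell$ the weights $1,\ a/2,\ a/2+1$ at infinity, and the opposite weights
at the origin. Each Poisson bracket lowers the weight by $|a/2+1|$. For weak or
critical coupling $C$ is scalar, and the leading symbol satisfies
\begin{gather}\la{tr}
DT^0+\frac{2\ri m\ell}{r^2}T^0+\ri\Bigl[W_0\sigma_1-\frac\ell{r^2}\sigma_3,T^0\Bigr]=0,
\qquad D=2p\,\p_r+\Bigl(\frac{2\ell^2}{r^3}-V_0'\Bigr)\p_p,
\end{gather}
with $V_0=Cr^a$ and with $W_0=0$ in the weak case. For strong coupling $T^0$
commutes with $\sigma_1$. Its eigenvalues satisfy (\ref{tr}) without the commutator,
with $V_0=C_\pm r^a$. In all cases successive integration shows that $T^0$ is a
Laurent polynomial in $r$.

{\it Circular orbits.} Take a generic, possibly complex, zero of the vector field
$D$, and put $\Omega=2\ell/r^2$ there. The linearization of $D$ has eigenvalues
$\pm\ri\Omega\sqrt{a+2}$. Apply (\ref{tr}) to the lowest Taylor term of $T^0$ at
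this point. We find that for some integer $n$
\begin{gather}\la{res}
m+n\sqrt{a+2}\in\{0,\pm\sqrt{1+k\nu^2}\}
\end{gather}
in the critical case. In the same way, a nonzero solution of the scalar equation
$Du+2\ri m'\ell u/r^2=0$ with $V_0\ne0$ requires $m'+n\sqrt{a+2}=0$.

{\it Strong and weak coupling.} In the weak case the diagonal entries of $T^0$ obey
this scalar equation with $m'=m$, and the other two entries obey it with
$m'=m\pm1$.

If $m=0$, the diagonal entries in the weak case and the eigenvalues in the strong
case are conserved. They are odd in $p$ by antisymmetry, so they vanish. The
values $m'=\pm1$ are impossible because $a+2\ge3$ or $a+2<0$.

If $m>0$ and the end is the origin, then $\sqrt{a+2}$ is imaginary, so $m'=0$. In
the weak case this means $m=1$. In the strong case (\ref{Lp}) shows that $V$ and $W$
have different leading exponents. Hence both $C_\pm$ are nonzero, and we have a
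contradiction.

{\it Critical coupling.} Write $T^0=u+\sum S_i\sigma_i$ and $S_\pm=S_2\pm\ri S_3$.
Then $Du+2\ri m\ell u/r^2=0$ and
\begin{gather}\la{spin}\begin{split}
&DS_1+\frac{2\ri m\ell}{r^2}S_1=\frac\ell{r^2}(S_++S_-),\\
&DS_\pm+\frac{2\ri m\ell}{r^2}S_\pm=\pm2\ri W_0S_\pm-\frac{2\ell}{r^2}S_1.
\end{split}\end{gather}
We expand in $\ell$ on the curve $p^2+V_0=1$. This loses nothing because $T^0$ is
homogeneous. At $\ell=0$ we have $D=2p\,d/dr$ on the curve, and the correction to
$D$ is $O(\ell^2)$.

If $u\ne0$, its lowest coefficient in $\ell$ is a nonzero constant, and the next
order says that $m\theta_{-1}$ is exact. This contradicts (\ref{ind}) for $m>0$ and
antisymmetry for $m=0$. So $u=0$, and we may assume that $S\ne0$ at $\ell=0$.

At $\ell=0$ successive integration shows that $S$ is a polynomial in $p$ and $r^k$.
Equivalently it is a polynomial in $z=p+\ri gr^k$ and $z^{-1}=p-\ri gr^k$. Since
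$Dz=2\ri kgr^{k-1}z$, we get
\begin{gather*}S_1=F_0,\qquad S_\pm=F_\pm z^{\pm\nu},\end{gather*}
with constants $F_0,F_\pm$, where $F_\pm=0$ unless $\nu$ is an integer. For $m=0$,
antisymmetry gives $F_0=0$ and $F_-=(-1)^\nu F_+$. Put $\eta_n=z^n\theta_{-1}$. The
first order of (\ref{spin}) gives, modulo exact forms,
\begin{gather}\la{eta}
2\ri mF_0\,\eta_0\equiv F_+\eta_\nu+F_-\eta_{-\nu},\qquad
\ri mF_\pm\,\eta_0\equiv-F_0\,\eta_{\mp\nu}.
\end{gather}
The first relation excludes non-integer $\nu$. Changing the sign of $g$ if needed,
we assume $\nu>0$. From
\begin{gather*}2\,d(z^n/r)=(nk-1)\eta_{n+1}-(nk+1)\eta_{n-1}\end{gather*}
and $\eta_1\equiv\ri g\theta_{k-1}$ we obtain two cases. For odd $\nu$, the forms
$\eta_\nu\equiv-\eta_{-\nu}$ are nonzero multiples of $\theta_{k-1}$. For $\nu=2d$,
\begin{gather*}
\eta_{\pm\nu}\equiv\pi_d\,\eta_0,\qquad
\pi_d=\prod_{i=1}^d\frac{(2i-1)k+1}{(2i-1)k-1}.
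\end{gather*}
The forms $\eta_0=\theta_{-1}$ and $\theta_{k-1}$ are independent by (\ref{ind}). So
for $m=0$, and also for odd $\nu$, (\ref{eta}) forces $F_0=F_\pm=0$. This completes
(a). For $m>0$ it follows that $\nu=2d$ and $m=\pi_d$. If $k\le-3$ then
$0<\pi_d<1$, which completes (b).

If $k\ge2$ is even, $\sqrt{2k+2}$ is irrational, and (\ref{res}) gives
$m^2=1+4kd^2$. On the other hand,
\begin{gather*}
m=\pi_d\le\prod_{i=1}^d\frac{4i-1}{4i-3}\le\prod_{i=1}^d\frac{2i+1}{2i-1}=2d+1.
\end{gather*}
Thus $1+4kd^2\le(2d+1)^2$, which leaves only $d=1$, $k=2$, $m=3$.
\end{proof}

\subsection{Growth conditions from the symmetric equations}

\begin{lemma}\la{L6}
Let $W$ be a Laurent polynomial, and suppose that for some $\mu\ne0$ the system
(\ref{S}) has a nonzero solution polynomial in $E$.

(a) If $W$ has leading exponent $e\ge1$ at infinity and $V\in\cU_0$, then the leading
term of $V$ is a nonzero multiple of $r^{2e+2}$.

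(b) If $W$ has leading exponent $e=-1$ at infinity and $V$ is a Laurent polynomial,
then $V=O(r^2)$ at infinity.

(c) If $W$ has leading exponent $e\le-4$ at the origin and $V$ is a Laurent
polynomial, then $V=O(r^{2e+2})$ there.
\end{lemma}

\begin{proof}
Let $W_0$ be the leading term of $W$.

Suppose first that $V$ is larger than the statement allows, with leading term
$V_0=Cr^a$. In (a) this term may carry a power of $\log r$. Give $E$ the weight of
this term, logarithm included. Take the leading parts of $b,c,\Gamma$ so that $Eb'$,
$Wc$ and $\Gamma/r^2$ have a common weight. Since $V$ dominates $r^2W^2$ and
$r^{-2}$, they satisfy
\begin{gather*}
c'=\Gamma'=0,\qquad 2(V_0-E)b'+V_0'b=2W_0c+2\Gamma/r^2.
\end{gather*}
On the curve $p^2=E-V_0$ this reads $d(pb)=-(W_0c+\Gamma r^{-2})\,dr/p$. The right
side is a combination of $\theta_{e+1}$ and $\theta_{-1}$, to which (\ref{ind})
applies in each of the three cases. Hence $c=\Gamma=0$ and $pb$ is constant. As $b$
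is polynomial in $E$, it vanishes too, a contradiction.

It remains to exclude, in (a), that $V$ is smaller than $r^{2e+2}$. Give $E$ the
weight of $r^{2e+2}$. The leading parts satisfy $c'=W_0b$, $\Gamma'=0$ and
$-Eb'=W_0c+\Gamma/r^2$. In the variable $v=\int W_0\,dr$ this is
\begin{gather*}(1+E\p_v^2)\,c=-\Gamma/(r^2W_0).\end{gather*}
The function $1/(r^2W_0)$ is a negative power of $v$, so none of its derivatives
vanishes. A solution polynomial in $E$ therefore requires $\Gamma=0$. Then $c=b=0$,
again a contradiction.
\end{proof}

\subsection{The exceptional case}

\begin{lemma}\la{L7}The exceptional case does not occur.\end{lemma}

\begin{proof}
In this case $W$ is an odd polynomial, and (\ref{S}) has a solution polynomial in
$E,s$ with $b\ne0$. Nothing is yet known about $V$.

{\it Step 1: $V$ is holonomic}, that is, it satisfies a linear differential
equation over $\C(r)$. Let subscripts denote homogeneous components in $E,s$, taken
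at $E=1$, $s=h^2$. Put $d=\deg b$ and $G_i=b_i/r^2+\Gamma_{i+1}/(sr)$. In the
notation of section A.1, the component of degree $i+1$ of (\ref{S}) is
\begin{gather*}
-2r\,\p_t(tG_i)=2Wc_{i+1}+\tfrac12b_{i+1}'''-2Vb_{i+1}'-V'b_{i+1}.
\end{gather*}
For $i=d$ the right side is a constant multiple of $W$. So $G_d$ is a polynomial in
$\rho$. Since $(r\Gamma_{d+1})'=srG_d$, the same is true of $r\Gamma_{d+1}$, and
hence of $b_d$ and $c_d$. The equation for $i=d-1$ then gives
\begin{gather}\la{Vb}
2V\p_\rho b_d+V_\rho b_d\equiv0,\qquad b_d=\sum\beta_{ij}\rho^ih^{2j}\ne0.
\end{gather}
For any function $v(\rho)$ we have $h^2v_\rho\equiv\rho v_\rho+v/2$. Write
$V=\p_\rho^Mv$ with $M$ large, and use this rule to remove all powers of $h$ from
(\ref{Vb}). We obtain $\mathcal Dv\equiv0$, where $\mathcal D$ is a linear
differential operator in $\rho$ with polynomial coefficients. If $v$ is the power of
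$\rho$ with $V=\rho^a$, for generic $a$, then
\begin{gather*}
\mathcal Dv=\sum\beta_{ij}\,(a+2i)\,\rho^{a+i+j-1}
\prod_{l=i}^{i+j-1}\frac{a+l+1/2}{a+l}.
\end{gather*}
Fix $i+j$ and take the largest $i$ with $\beta_{ij}\ne0$. At $a=\frac12-i$ only this
term survives. So $\mathcal D\ne0$. By (\ref{ex}), $\mathcal Dv$ is an algebraic
function, and so $V$ is holonomic. The coefficients of $T$ and of $b,c,\Gamma$ are
then holonomic as well.

{\it Step 2: the expansion of $V$ at infinity.} Let $\cU$ be the ring of finite sums
of expressions $e^{P}r^au$. Here $a\in\C$, $u\in\cU_0$, and $P$ is a polynomial
without constant term in a positive rational power of $r$. This ring is an integral
domain with constants $\C$, and every linear differential equation over $\C(r)$ has
a full set of solutions in it \cite[Chapter 3]{PuS}. Picard--Vessiot rings are unique
up to isomorphism \cite[Chapter 1]{PuS}. So the differential ring generated by our
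functions, on a subinterval of $I$, embeds in $\cU$ over $\C(r)$.

The ring $\cU$ is graded by the $\mathbb Q$-vector space of pairs
$(P,\,a\bmod\mathbb Q)$, and differentiation preserves the grading. Suppose that
$V\notin\cU_0$. Use a linear functional on this space as a weight, chosen so that
the top component $V_1$ of $V$ has weight $1$. Give $E$ the weight $1$ and fix a
generic $\mu$. The leading parts of a solution of (\ref{S}) satisfy
\begin{gather*}
c'=\Gamma'=0,\qquad 2(V_1-E)b'+V_1'b=2Wc+2\Gamma/r^2.
\end{gather*}
Let $\delta$ be the weight of the second equation. Its right side is zero or
proportional to $E^\delta$. Also $b\ne0$, since $W$ is not a multiple of $r^{-2}$.
The coefficient $b^{(i)}$ of $E^i$ in $b$ has weight $\delta-1-i$. The highest
coefficient either is constant or has $i=\delta-1$. In both cases its weight is
zero, so $i\le\delta-1$ for all coefficients. The lowest coefficient thus satisfies
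$(V_1(b^{(i)})^2)'=0$. But $V_1(b^{(i)})^2$ is nonzero and has positive weight, so it
is not constant. This contradiction shows that $V\in\cU_0$.

{\it Step 3.} By Lemma \ref{L6}(a), infinity is a singular end with critical
coupling. Lemma \ref{L5}(c) gives $m=3$, whereas $m=1$.
\end{proof}

\subsection{Reduction to two families}

We now know that (\ref{Lp}) holds in all cases.

Let $m=0$. By Lemma \ref{L5}(a), the potential is bounded at infinity and is
$O(r^{-2})$ at the origin. Since $f\in\cV$ and $V-f^2\in\cV$, we obtain
$W=\lambda/r^2$ and $V=\lambda^2/r^2-\alpha/r$. This is $H_3$, and {\it the first
part of the Proposition is proved}.

From now on $m>0$, and Lemma \ref{L6} applies by Lemma \ref{L2}. Lemmas \ref{L6}(a)
and \ref{L5}(c) show that
\begin{gather}\la{inf}
\text{if $W$ is unbounded, at infinity, then }\ V\sim g^2r^4,\quad W\sim4gr,\quad m=3.
\end{gather}
This holds for every shift operator of positive step, so in this situation $T^2=0$.

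{\it The origin is not a singular end.} Suppose that it is. By Lemma \ref{L5}(b) the
coupling there is weak and every positive step equals $1$. So $T^2=0$ and $f\in\cV$.
Together with (\ref{inf}) this shows that $W$ is a combination of
$r^{-2},r^{-4},\dots$ By Lemma \ref{L6}(c) only $W=\lambda/r^2$ is possible. Since
$H\ne H_3$, every operator (\ref{A}) is proportional to the one with
$(b,c,\Gamma)=(0,1,-\lambda)$; see the first paragraph of section 5.1. For this
operator $q=1+\lambda^2/\mu^2$ is not a square, contrary to Lemma \ref{L2}(a).

{\it The function $W$ has no term $r^{-2}$.} Suppose that
$V+W\sigma_1=(\beta+\lambda\sigma_1)r^{-2}+O(r^{-1})$ with $\lambda\ne0$. The origin
is a regular singular point of $\cH_\mu\chi=E\chi$, and its exponents $\varkappa(\mu)$
satisfy
\begin{gather*}\varkappa(\varkappa-1)=\mu^2+\beta\pm\sqrt{\mu^2+\lambda^2}.\end{gather*}
The coefficients of $T$ are polynomials in $r^{\pm1}$ and $\log r$. So $T$ preserves
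exponents modulo integers. Hence, for two of the roots,
$\tilde\varkappa(\mu+m)-\varkappa(\mu)$ is a fixed integer for uncountably many
$\mu$, and therefore identically.

Each root is an algebraic function of $\mu$ with branch points at $\pm\ri\lambda$.
Either it generates the field $\C(\mu,\sqrt{\mu^2+\lambda^2})$, or its minimal
polynomial is a quartic which is even in $\mu$. In both cases its set of finite
branch points is symmetric about zero. Two nonempty finite sets which are symmetric
about zero cannot differ by a shift $m\ne0$. This is a contradiction.

So $rW$ and $V-\alpha/r$ are even polynomials, for some constant $\alpha$. By
(\ref{inf}) and Lemma \ref{L6}(b), two families remain:
\begin{gather}
V=g^2r^4+\kappa r^2+\frac\alpha r,\qquad W=4gr+\frac\lambda r,\qquad g\ne0,
\quad T^2=0;\la{R1}\\
V=\omega^2r^2+\frac\alpha r,\qquad W=\frac\lambda r,\qquad\lambda\ne0.\la{R2}
\end{gather}
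In (\ref{R2}) the constant $\omega^2$ may have either sign or vanish.

\subsection{The two remaining families}

The solutions of (\ref{S}) supplied by Lemma \ref{L2} are polynomials in $r^{\pm1}$
and $\log r$. The coefficient of the highest power of $\log r$ is again a solution.
If that power is positive, this solution has $q=0$. So we may assume that
$b=\sum b_nr^n$, $c$ and $\Gamma$ are Laurent polynomials, and $q$ is still a square,
possibly zero. Let $c_0$ and $\Gamma_0$ be the constant terms of $c$ and $\Gamma$.

We have $b\ne0$. Also $b_1=0$, since $\Gamma$ has no logarithm. If the lowest exponent
$n$ of $b$ is negative, the coefficient of $r^{n-3}$ in (\ref{S}) gives $D_n=0$, with
$D_n$ as in (\ref{Dn}). Thus $4s=(n-1)^2$. In particular, $b$ is a polynomial in $r$
for generic $\mu$.

\subsubsection{The quartic family}

In (\ref{R1}) we have $T^2=0$. So $f\in\cV$ and $\lambda=0$. By Lemma \ref{L2}(a)
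there is a solution over $\C(E,\mu)$ for which $q$ is a square. If $b$ has degree $n$,
the highest term of (\ref{S}) gives $(n+2)^2=16$. So we can normalize
\begin{gather*}
b=r^2+b_0,\qquad c=gr^4+2gb_0r^2+c_0,\qquad\Gamma=s(r-b_0/r)+\Gamma_0.
\end{gather*}
The coefficients of $r^0,r^{-2},r^3,r$ in (\ref{S}) give in turn
\begin{gather*}
\alpha=0,\qquad\Gamma_0=0,\qquad b_0=\frac\kappa{2g^2},\qquad
c_0=\frac{\kappa b_0-2E}{4g}.
\end{gather*}
Letting $r\to0$ in (\ref{q}) we find $q=c_0^2+b_0(b_0E+1-4s)$. The discriminant of this
quadratic polynomial in $E$ depends on $s$ unless $b_0=0$. Hence $\kappa=0$ and
$H=H_5$.

\subsubsection{The Coulomb--oscillator family}

In (\ref{R2}) we have $b_0=0$ as well, since $c$ has no logarithm. For $n\ne0$ the
coefficient of $r^{n-1}$ in (\ref{S}) is
\begin{gather}\la{rec}
2\omega^2(n-1)b_{n-2}-2\Bigl(En+\frac{\lambda^2}n\Bigr)b_n+\alpha(2n+1)b_{n+1}
+D_{n+2}b_{n+2}=2\Gamma_0\delta_{n,-1},
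\end{gather}
where the term with $b_1$ is omitted. The highest exponent of $b$ cannot be positive,
so $b$ contains only negative powers. Hence there is no solution for generic $\mu$.
By Lemma \ref{L2}(b) there is a solution, with $q$ a square in $\C(E)$, for each
$\mu=m,2m,\dots$ It has the form $b=\sum_{n=1-2\mu}^{-1}b_nr^n$.

Equations (\ref{rec}) with $1-2\mu\le n\le-2$ determine all $b_n$ from $b_{-1}$,
because their matrix is invertible for large $E$. Normalize $b_{-1}=1$. Since $D_n<0$
for $1-2\mu<n<0$, induction gives, as $E\to\infty$,
\begin{gather*}
b_{-2i-1}=E^{-i}(\beta_i+o(1)),\qquad b_{-2i}=E^{-i}(\alpha\beta_i'+o(1)),
\qquad\beta_i,\beta_i'>0.
\end{gather*}
The equation with $n=-2\mu$ is $\alpha(1-4\mu)b_{1-2\mu}+D_{2-2\mu}b_{2-2\mu}=0$, the
second term being absent for $\mu=1$. The coefficient of $E^{1-\mu}$ on the left is a
negative multiple of $\alpha$. So $\alpha=0$. Then all $b_n$ with even $n$ vanish, and
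the coefficient of $r^{-1}$ in (\ref{S}) gives $c_0=0$.

For $y_i=b_{-2i-1}$, $0\le i<\mu$, equation (\ref{rec}) becomes
\begin{gather*}
\Bigl(E+\frac{\lambda^2}{(2i+1)^2}\Bigr)y_i-\frac{2\omega^2(i+1)}{2i+1}\,y_{i+1}
-\frac{(2i-1)(s-i^2)}{2i}\,y_{i-1}=\Gamma_0\delta_{i0},
\end{gather*}
without the term $y_{i-1}$ for $i=0$. The two entries which couple $i-1$ and $i$ have
the product $\omega^2(\mu^2-i^2)$. Let $\Delta_0$ be the determinant of this
tridiagonal system, and $\Delta_1$ the determinant with the first row and column
removed. Then $\Gamma_0=\Delta_0/\Delta_1$. Letting $r\to\infty$ in (\ref{q}) gives
$q=\Gamma_0^2/s-\omega^2$. Therefore
\begin{gather}\la{det}
s\Delta_1^2\,q=\Delta_0^2-\omega^2\mu^2\Delta_1^2
=\det\left(E+\frac{\lambda^2}4\Sigma_3^{-2}-2\omega\Sigma_1\right),
\end{gather}
where $\Sigma_1,\Sigma_3$ are the standard matrices of spin $\mu-\frac12$. Indeed, the
matrix on the right consists of two copies of our tridiagonal matrix, in symmetric
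form, joined by the entry $-\omega\mu$.

Suppose that $\omega\ne0$. Since (\ref{det}) is a square, the $2\mu$ eigenvalues of
$2\Sigma_1+Z$, where $Z=-\lambda^2\Sigma_3^{-2}/(4\omega)$, form $\mu$ equal pairs. We
use Kahan's theorem \cite{Ka}: if $S$ is Hermitian and $Z$ is any complex matrix, the
eigenvalues of $S$ and $S+Z$ can be matched so that the squared moduli of their
differences sum to at most $2\tr Z^\dagger Z$. Distinct eigenvalues of $2\Sigma_1$
differ by at least $2$, so each equal pair contributes at least $2$ to this sum.
Hence
\begin{gather*}
\mu\le\tr Z^\dagger Z\le\frac{2\lambda^4}{|\omega|^2}\sum_{i\ge0}\frac1{(2i+1)^4}.
\end{gather*}
This fails for large multiples $\mu$ of $m$. So $\omega=0$ and $H=H_4$. The
Proposition is proved.

\begin{thebibliography}{99}

\bibitem{MPW} W. Miller Jr., S. Post and P. Winternitz, Classical and quantum
superintegrability with applications, J. Phys. A {\bf 46} (2013) 423001;
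arXiv:1309.2694.

\bibitem{WY} P. Winternitz and \.I. Yurdu\c sen, Integrable and superintegrable
systems with spin in three-dimensional Euclidean space, arXiv:0906.1021.

\bibitem{DWY} J.-F. D\'esilets, P. Winternitz and \.I. Yurdu\c sen, Superintegrable
systems with spin and second-order integrals of motion, arXiv:1208.2886.

\bibitem{YTW} \.I. Yurdu\c sen, O. O. Tuncer and P. Winternitz, Superintegrable
systems with spin and second-order (pseudo)tensor integrals of motion,
arXiv:2104.07436.

\bibitem{TY} O. O. Tuncer and \.I. Yurdu\c sen, Superintegrable systems of two
interacting spin-$\frac12$ particles with first-order vector integrals of motion,
arXiv:2607.19155.

\bibitem{PS} G. P. Pron'ko and Yu. G. Stroganov, Sov. Phys. JETP {\bf 45} (1977)
1075.

\bibitem{N2} A. G. Nikitin, New exactly solvable systems with Fock symmetry,
J. Phys. A {\bf 45} (2012) 485204; arXiv:1205.3094.

\bibitem{N3} A. G. Nikitin, Laplace--Runge--Lenz vector with spin in any dimension,
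arXiv:1403.2867.

\bibitem{N1} A. G. Nikitin, Superintegrable systems with spin invariant with respect
to the rotation group, J. Phys. A {\bf 46} (2013) 265204; arXiv:1303.1297.

\bibitem{KKM} E. G. Kalnins, J. M. Kress and W. Miller Jr., A recurrence relation
approach to higher order quantum superintegrability, SIGMA {\bf 7} (2011) 031.

\bibitem{GD} I. M. Gel'fand and L. A. Dikii, Asymptotic behaviour of the resolvent of
Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations,
Russian Math. Surveys {\bf 30}:5 (1975) 77.

\bibitem{JLL} A. Jaffe, A. Lesniewski and M. Lewenstein, Ground state structure in
supersymmetric quantum mechanics, Ann. Phys. {\bf 178} (1987) 313.

\bibitem{Io} M. V. Ioffe, SUSY-approach for investigation of two-dimensional quantum
mechanical systems, arXiv:hep-th/0405241.

\bibitem{PuS} M. van der Put and M. F. Singer, {\it Galois Theory of Linear
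Differential Equations}, Springer, Berlin, 2003.

\bibitem{Ka} W. Kahan, Spectra of nearly Hermitian matrices, Proc. Amer. Math. Soc.
{\bf 48} (1975) 11--17.

\end{thebibliography}
\end{document}
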